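# A short proof that the Eve-positional ω-regular languages are the ordered Büchi languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Idir proved that an ω-regular language is Eve-positional if and only if an ordered Büchi automaton recognises it. Both directions of his proof rest on the Casares–Ohlmann characterisation of positionality. We prove the theorem from the definitions. One direction uses a single explicit game, and the other an induction on the number of states. Two supplements, not needed for the main proof, give short proofs of the one-to-two-player lift, the Colcombet–Idir criterion and Idir's determinisation bound.

## 1. The theorem

Fix a finite alphabet $\Sigma$ and a language $L\subseteq\Sigma^\omega$. Write $\varepsilon$ for the empty word.

**Games.** An *arena* is a directed multigraph of any size, without dead ends. Its vertices are divided between Eve and Adam, and its edges are labelled in $\Sigma\cup\{\varepsilon\}$. The owner of the current vertex chooses the next edge. The *label* of a path is the concatenation of its edge labels.

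A word is *losing* if it is infinite and not in $L$. As in [5], Eve wins a play unless its label is losing. A strategy is *positional* if its choice depends only on the current vertex. The language $L$ is *Eve-positional* if, whenever Eve has a winning strategy from a vertex of an arena, she has a positional one. Section 5 shows that the conventions about $\varepsilon$-edges and infinite arenas do not affect the result.

**Automata.** A *Büchi automaton* has a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, and transitions $p\xrightarrow{a}q$ with $a\in\Sigma$, some of which are *marked*. A path is *accepting* if it takes marked transitions infinitely often. A *run* is an infinite path starting in $I$. The automaton recognises the set of labels of its accepting runs. Such sets are the *ω-regular* languages.

The automaton is *ordered* if $Q$ is totally ordered, $I$ is downward closed, and:

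> **(O)** If $p\xrightarrow{a}q$ is a transition, $p'\ge p$, $q'\le q$ and $(p',q')\ne(p,q)$, then $p'\xrightarrow{a}q'$ is a marked transition.

This is Idir's definition. His tile for the letter $a$ contains $(p,1,q)$ when $p\xrightarrow{a}q$ is a transition, and also $(p,0,q)$ when that transition is marked. Condition (O) says that the tile is upward closed.

**Theorem 1** (Idir [5]). *An ω-regular language $L$ is Eve-positional if and only if an ordered Büchi automaton recognises it. More precisely:*

- **(a)** *If $L$ is Eve-positional and has a Büchi automaton with $n$ states, then it has an ordered one with at most $n$ states.*
- **(b)** *If $L$ has an ordered Büchi automaton, then in every arena a single positional strategy wins from all the vertices from which Eve can win.*

## 2. Previous proofs, and what is new

Idir's proof imports two substantial results.

- For (a), it uses the theorem of Casares and Ohlmann [1] that every automaton for a positional language is "$\varepsilon$-completable". That theorem rests on a long sequence of transformations of parity automata.
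- For (b), it uses a criterion of Colcombet and Idir [3], found independently in a similar form by Newman and Plummer [7]. Both derive the criterion from the one-to-two-player lift of [1].

The shortest earlier proof of $\varepsilon$-completability that I know is in a later paper of Casares and Ohlmann [2], which treats finite memory in general. It combines a structuration theorem, universal graphs made of tuples of ordinals, and an extraction argument. Its converse direction starts from a deterministic automaton, so to obtain (b) from it one must first determinise the ordered automaton and $\varepsilon$-complete the result. It does not recover the one-to-two-player lift.

The theorems below are known. The proofs are new.

1. **Part (a) comes from one game** (Lemma 2). The dichotomy in that lemma, and the idea of adding $\varepsilon$-transitions greedily, are due to Casares and Ohlmann [1]. Their greedy argument relies on a theorem about unions of positional languages, which they deduce from their full characterisation. We prove the dichotomy outright by building an arena from two putative counterexamples.
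2. **Part (b) comes from one induction** (Lemma 4), carried out on the nondeterministic automaton itself. Ranking histories and imitating a history of least rank is the classical method of signatures and progress measures [4, 6, 8]. Following greatest successors is an idea from Idir's determinisation [5].
3. **The one-to-two-player lift comes from one lemma on finite monoids** (Lemma 6).

Sections 3 and 4 are the whole proof of Theorem 1. They use no parity automata, determinisation, complementation, universal graphs or determinacy theorem. The only outside fact they need is that a well-founded relation has an ordinal rank.

## 3. From positionality to order

In this section automata may also have $\varepsilon$-transitions, marked or not. Call an automaton *sound* if none of its accepting runs has a losing label.

**Lemma 2.** *Let $L$ be Eve-positional, let $A$ be sound, and let $p,q$ be states. Then at least one of the following can be added to $A$ without destroying soundness:*

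- *the marked transition $e=(p\xrightarrow{\varepsilon}q)$;*
- *the unmarked transition $f=(q\xrightarrow{\varepsilon}p)$.*

(If the transition is already present, adding $e$ marks it, and adding $f$ does nothing.)

*Proof.* Suppose not. Then $A+e$ has an accepting run $\rho$, and $A+f$ has an accepting run $\rho'$, both with losing labels. Since $A$ is sound, $\rho$ uses $e$ and $\rho'$ uses $f$. Cut the runs at every such use:
$$\rho=x_0\,e\,x_1\,e\,x_2\cdots,\qquad \rho'=y_0\,f\,y_1\,f\,y_2\cdots .$$
The *pieces* $x_i,y_j$ are paths of $A$. The piece $x_0$ goes from $I$ to $p$, and the later $x_i$ go from $q$ to $p$. The piece $y_0$ goes from $I$ to $q$, and the later $y_j$ go from $p$ to $q$. The one exception is that either list may have a last piece, which starts as stated and is an infinite accepting path.

Build an arena with a start vertex and with two vertices $c_j,d_j$ for each piece $y_j$, $j\ge1$. The moves are as follows.

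- At the start, Adam moves along $y_0$ to $c_1$, or along $x_0$ to any $c_j$.
- At $c_j$, Eve either *advances* along $y_j$ to $c_{j+1}$, or *detours* by an $\varepsilon$-edge to $d_j$.
- At $d_j$, Adam picks any $x_i$ with $i\geq1$ and moves along it back to $c_j$.

Moving along a piece means following a fresh copy of it. An empty piece is copied as one $\varepsilon$-edge. An infinite piece is followed forever.

Eve wins by advancing after each $x$-piece and detouring after each $y$-piece. Indeed, the two kinds of pieces then alternate, so they join into a run of $A$. This run either ends with an infinite accepting piece, or contains all the $y_j$ from some index on. In the second case it is also accepting, because $\rho'$ is accepting and $f$ is unmarked. By soundness, its label is not losing.

But every positional strategy loses. If it advances at every $c_j$, Adam obtains the label of $\rho'$ by starting with $y_0$. If it detours at some $c_j$, Adam goes there along $x_0$, then picks $x_1,x_2,\dots$ in turn, and obtains the label of $\rho$. This contradicts the positionality of $L$. ∎

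**Proof of Theorem 1(a).** A Büchi automaton $A_0$ for $L$ is sound. Keeping its states, add transitions, marks and initial states for as long as soundness can be preserved. There are finitely many possible additions, so we reach a maximal sound automaton $A$. It has three properties.

1. If a finite path from $p$ to $q$, possibly empty, has label $c\in\Sigma\cup\{\varepsilon\}$, then $p\xrightarrow{c}q$ is a transition. It is marked if the path contains a mark.
2. If $p$ is initial and $p\xrightarrow{\varepsilon}q$, then $q$ is initial.
3. For all $p,q$, either $p\xrightarrow{\varepsilon}q$ is a marked transition or $q\xrightarrow{\varepsilon}p$ is a transition.

The first two hold because such shortcuts create no new label of an accepting run. The third follows from Lemma 2.

Write $p\ge q$ when $p\xrightarrow{\varepsilon}q$. By 1 this is a preorder. By 3 it is total, and $p\xrightarrow{\varepsilon}q$ is marked whenever $p>q$.

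Keep one state from each equivalence class, delete the $\varepsilon$-transitions, and call the result $B$. Its initial set is downward closed by 2. It satisfies (O), by 1 applied to the path $p'\xrightarrow{\varepsilon}p\xrightarrow{a}q\xrightarrow{\varepsilon}q'$.

Being part of $A$, the automaton $B$ accepts only words of $L$. Conversely, by 1 and 2, replacing each state by its representative turns an accepting run of $A_0$ into an accepting run of $B$. So $B$ recognises $L$. ∎

## 4. From order to positionality

Fix an ordered Büchi automaton $A$ for $L$.

**Lemma 3.** *Let $(q_i)$ and $(r_i)$ be infinite paths of $A$ with the same label. If $(q_i)$ is accepting and $(r_i)$ takes no marked transition, then $q_i\ne r_i$ for all large $i$.*

*Proof.* If $q_i\le r_i$ and $q_{i+1}\ge r_{i+1}$, then both are equalities, since otherwise (O) marks the transition from $r_i$ to $r_{i+1}$. So each of the relations $q_i\le r_i$ and $q_i<r_i$ persists once it holds. If the paths met infinitely often, they would therefore eventually coincide. But only one of them is accepting. ∎

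We use ordinal ranks in the following form.

> **Ranks.** Let $E$ be a set of edges of a rooted forest, such that each infinite path contains only finitely many of them. Then there is a map $\alpha$ from nodes to ordinals that never increases along an edge and strictly decreases along the edges of $E$.

Indeed, the relation "$t'$ is reached from $t$ by a path containing an edge of $E$" is well founded. Let $\alpha(t)$ be the supremum of $\alpha(t')+1$ over these $t'$.

Now let $T$ be a rooted forest with edges labelled in $\Sigma$, in which each node $t$ carries a set $Q(t)\subseteq Q$. Let $\mu$ map the nodes to a well-ordered set. A *$\mu$-walk* is an infinite sequence of nodes $s_0,t_0,s_1,t_1,\dots$ such that
$$\mu(s_i)\ge\mu(t_i)\qquad\text{and}\qquad t_i\xrightarrow{a_i}s_{i+1}\ \text{ is an edge of }T.$$
Thus before each step the walk may jump to any node whose value is no larger. Its label is $a_0a_1\cdots$. Infinite paths are the walks with $t_i=s_i$ for all $i$.

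A walk is *covered* if, from some index on, there are states $q_i\in Q(s_i)$ such that the transitions $q_i\xrightarrow{a_i}q_{i+1}$ form an accepting path of $A$. This depends only on a tail of the walk.

**Lemma 4.** *If every infinite path of $T$ is covered, then there is a map $\mu$ for which every $\mu$-walk is covered.*

*Proof.* We use induction on $k=\max_t|Q(t)|$. If $k=0$, there is no infinite path. Take for $\mu$ a rank that decreases along every edge. Then there is no $\mu$-walk.

Let $k>0$. We choose a state $r(t)$ for each node, starting from the roots, with the convention $\max\emptyset=\min Q$. At a root, put $r(t)=\max Q(t)$. For an edge $t\xrightarrow{a}t'$, let $r(t')$ be the greatest $a$-successor of $r(t)$ in $Q(t')$. If there is none, call the edge a *restart* and put $r(t')=\max Q(t')$. Call the edge *quiet* if it is not a restart and the transition $r(t)\xrightarrow{a}r(t')$ is unmarked.

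*Ranking the restarts.* Let $(t_i)$ be an infinite path, covered by $(q_i)$. If a restart enters $t_i$ and $q_i$ is defined, then $r(t_i)\ge q_i$. Whenever $r(t_i)\ge q_i$, condition (O) makes $q_{i+1}$ a successor of $r(t_i)$, so the next edge is not a restart and $r(t_{i+1})\ge q_{i+1}$. Hence each infinite path has finitely many restarts. Let $\alpha$ be a rank for the set of restarts.

*Removing a state.* Let $T'$ have the same nodes as $T$, only the quiet edges, and the sets $Q'(t)=Q(t)\setminus\{r(t)\}$. These sets have size less than $k$. Along an infinite path of $T'$, the states $r(t)$ form a path of $A$ without marks. By Lemma 3, the accepting path that covers it in $T$ eventually avoids these states, and so covers it in $T'$. The induction hypothesis therefore gives a map $\mu'$ for $T'$. Put
$$\mu(t)=\bigl(\alpha(t),\,r(t),\,\mu'(t)\bigr),$$
ordered lexicographically.

*Covering a $\mu$-walk.* We have $\alpha(s_i)\ge\alpha(t_i)\ge\alpha(s_{i+1})$, so $\alpha$ is eventually constant along the walk. From then on no edge is a restart, and
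$$r(s_i)\ \ge\ r(t_i)\xrightarrow{a_i}r(s_{i+1})\in Q(s_{i+1}).$$
By (O), $r(s_i)\xrightarrow{a_i}r(s_{i+1})$ is a transition. It is marked unless $r(s_i)=r(t_i)$ and the edge from $t_i$ to $s_{i+1}$ is quiet.

If infinitely many of these transitions are marked, they cover the walk. Otherwise, for all large $i$ the edge is quiet and $r(s_i)=r(t_i)$, whence $\mu'(s_i)\ge\mu'(t_i)$. A tail of the walk is then a $\mu'$-walk of $T'$, and is covered by the choice of $\mu'$. ∎

**Proof of Theorem 1(b).** For each vertex from which Eve can win, fix a winning strategy. A *history* is a finite play that starts at such a vertex and follows the strategy fixed for that vertex. Write $[h]$ for the history $h$ with its trailing $\varepsilon$-edges removed.

*The forest.* The nodes of $T$ are the histories $[h]$. There is an edge $[h]\xrightarrow{a}he$ whenever $he$ is a history whose last edge $e$ carries the letter $a$. Let $Q(t)$ be the set of states reachable from $I$ on the label of $t$. These sets are downward closed.

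An infinite path from a root describes a play won by Eve with an infinite label, so its label has an accepting run. Hence every infinite path of $T$ is covered. Take $\mu$ from Lemma 4, and for each history put
$$\nu(h)=\bigl(|Q([h])|,\ \mu([h])\bigr),$$
ordered lexicographically.

*The strategy.* For each vertex $v$ at which some history ends, choose such a history $h_v$ with $\nu(h_v)$ least. If $v$ is Eve's, she plays at $v$ the edge prescribed after $h_v$. At her other vertices she plays an arbitrary fixed edge. This strategy is positional.

Consider a play that follows it from a vertex $v_0$ where Eve can win. By induction along the play, for each of its edges $e$, from $v$ to $v'$, the history $h_v$ exists and $h_ve$ is a history. So $\nu(h_{v'})\le\nu(h_ve)$. If $e$ is an $\varepsilon$-edge, then moreover $\nu(h_ve)=\nu(h_v)$.

If the play has a finite label, Eve wins it. Otherwise let its label be $a_0a_1\cdots$. Let $s_0$ be the empty history at $v_0$. If $a_i$ is read on the edge $e$ leaving $v$, put $t_i=[h_v]$ and $s_{i+1}=h_ve$. The inequalities above show that this is a $\nu$-walk.

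*The label is in $L$.* The sets are downward closed and $|Q(t_i)|\le|Q(s_i)|$, so $Q(t_i)\subseteq Q(s_i)$. By induction, every state of $Q(s_i)$ is reachable from $I$ on $a_0\cdots a_{i-1}$. It therefore suffices to show that the walk is covered.

If $Q(t_i)=Q(s_i)$ for all large $i$, a tail of the walk is a $\mu$-walk, and we are done. Otherwise the inclusion is strict infinitely often. Then no $Q(s_i)$ is empty, since all the later ones would be empty too. The state $\max Q(s_{i+1})$ is an $a_i$-successor of a state of $Q(t_i)$. By (O),
$$\max Q(s_i)\xrightarrow{a_i}\max Q(s_{i+1})$$
is a transition, and it is marked whenever $Q(t_i)\subsetneq Q(s_i)$. These transitions cover the walk. ∎

This completes the proof of Theorem 1.

## 5. Supplement: finite one-player arenas suffice

Section 3 used positionality only through the conclusion of Lemma 2. We now derive that conclusion from a much weaker hypothesis. This reproves the lifts of [1] and the criterion of [3].

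We use some textbook facts about ω-regular languages. They are closed under Boolean operations and inverse morphisms. Each has finitely many residuals $u^{-1}L=\{w:uw\in L\}$. Each nonempty one contains an ultimately periodic word.

**Theorem 5** ([1, 3]). *For an ω-regular language $L$, the following are equivalent.*

1. *$L$ is Eve-positional.*
2. *In every finite $\varepsilon$-free arena owned entirely by Eve, a single positional strategy wins from all the vertices from which she can win.*
3. *For all $u,u'\in\Sigma^*$, $v,v'\in\Sigma^+$ and $w,w'\in\Sigma^\omega$:*
   - **(P1)** *if $uw\in L$ and $u'w'\in L$, then $uw'\in L$ or $u'w\in L$;*
   - **(P2)** *if $uvw\in L$, then $uv^\omega\in L$ or $uw\in L$;*
   - **(P3)** *if $u(vv')^\omega\in L$, then $uv^\omega\in L$ or $uv'^\omega\in L$.*

The main step is the next lemma. The sets $F(s)$ in its proof are an algebraic counterpart of the totally ordered safe languages of [1].

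**Lemma 6.** *Let a finite monoid $M$ be generated by the union of two nonempty sets $X$ and $Y$. Suppose that each element of $M$ is either good or bad, and that:*

- **(i)** *$st$ is good iff $ts$ is good, and for $n\ge1$, $s^n$ is good iff $s$ is good;*
- **(ii)** *if $st$ is good, then $s$ or $t$ is good;*
- **(iii)** *each set $xX^*$ with $x\in X$, and each set $yY^*$ with $y\in Y$, contains a bad element.*

*Then for every $c\in(XY)^+$, the semigroup $S=(XY)^*c$ contains a bad element.*

*Proof.* Suppose that all of $S$ is good. Every element of $M$ has an idempotent power. Idempotents are partially ordered by setting $g\le h$ when $gh=hg=g$. Choose $h$ minimal among the idempotents of $S$. Then choose $g$ minimal among the good idempotents of $M$ with $g\le h$.

The idempotent power of a good element of $gMg$ is good and is $\le g$, so it equals $g$. Conversely, an element with a power equal to $g$ is good. So the good elements of the finite monoid $gMg$ are exactly its invertible elements, and they are closed under products. Put
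$$F(s)=\{t\in M: gst\text{ is good}\}.$$
Writing $z^{-1}F=\{t:zt\in F\}$, we have $F(sz)=z^{-1}F(s)$. We need three facts.

*The sets $F(s)$ form a chain.* Let $t\in F(s)$ and $t'\in F(s')$. By (i), $gstg$ and $gs't'g$ are good, and hence so is their product. By (i) again, $(tgs')(t'gs)$ is good. By (ii) and (i), $t\in F(s')$ or $t'\in F(s)$.

*If $b$ is bad, then $b^{-1}F(s)\subseteq F(s)$.* If $gsbt$ is good, then so are $(tgs)b$, then $tgs$, and then $gst$.

*If $s\in(XY)^*\cup(XY)^*X$, then $F(s)\neq\emptyset$.* Choose $s'$ with $ss'\in S$. By minimality of $h$, the idempotent power of $hss'h$ is $h$. So $hst=h$ for some $t$. Multiplying on the left by $g$ gives $gst=g$, which is good.

Let $F_0$ be the least $F(s)$ with $s\in(XY)^*$, and let $F_1$ be the least $F(s)$ with $s\in(XY)^*X$. Then
$$x^{-1}F_0\supseteq F_1\quad(x\in X),\qquad y^{-1}F_1\supseteq F_0\quad(y\in Y).$$
If $F_1\supseteq F_0$, iterating the first inclusion along a bad $b\in X^+$ gives $F_0\supseteq b^{-1}F_0\supseteq F_1$. The case $F_0\supseteq F_1$ is symmetric. So $F_0=F_1$, and therefore $z^{-1}F_0\supseteq F_0$ for all $z\in M$.

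Write $F_0=F(s)$ and pick $t\in F_0$. Then $gszt$ is good for every $z\in M$. Hence every right multiple of $tgs$ is good.

However, every $m\in M$ has a bad right multiple $m\bar m$. This holds for the generators and the identity by (iii). It passes to products, because $mm'\bar m'\bar m$ is a rotation of $(\bar mm)(m'\bar m')$, which is bad by (i) and (ii). This is a contradiction. ∎

**Proof of Theorem 5.** The implication 1 ⇒ 2 follows from Theorem 1.

**2 ⇒ 3.** In a counterexample to (P1) or (P2), the words $w,w'$ range over differences of residuals, so we may take them ultimately periodic. They are then spelled by finite lassos.

Use an arena in which only one vertex offers a choice. It is entered by a path spelling $u$ and, for (P1), by a second path spelling $u'$. Its two options are:

- for (P1), the lassos $w$ and $w'$;
- for (P2), a loop $v$ and the lasso $w$;
- for (P3), loops $v$ and $v'$.

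In each case the premise implies that Eve wins from the start of each entering path. The conclusion says that one of her two positional strategies does so.

**3 ⇒ 1.** By Sections 3 and 4, it suffices to prove the conclusion of Lemma 2. Suppose it fails, and take $\rho,\rho'$ and their pieces as in that lemma. The accepting runs with losing labels form an ω-regular set of transition sequences, so we may take $\rho$ and $\rho'$ ultimately periodic. We use the same symbol for a piece and its label.

By (P1), the residuals of $L$ form a finite chain. For $s\in\{p,q\}$, let $R_s$ be the least residual $u^{-1}L$ such that $u$ labels a path of $A$ from $I$ to $s$. Soundness of $A$ and minimality give, respectively:

- **(R1)** every infinite word labelling an accepting path of $A$ from $s$ lies in $R_s$;
- **(R2)** if $z$ labels a path of $A$ from $s$ to $s'$, then $z^{-1}R_s\supseteq R_{s'}$.

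Suppose $R_p\supseteq R_q$. By (R2) and induction, $(x_0\cdots x_i)^{-1}L\supseteq R_q$ whenever $x_i$ is not a last piece. The label of $\rho$ is losing, so no tail $x_{i+1}x_{i+2}\cdots$ lies in $R_q$. By (R1), there is no last piece.

Let $X$ be the finite set of pieces that recur infinitely often in $\rho$. For each $x\in X$, some tail equals $b^\omega$ for a nonempty word $b\in X^*x$. Since $b^\omega\notin R_q$, (P2) gives the first inclusion in
$$R_q\supseteq b^{-1}R_q\supseteq x^{-1}R_q\supseteq R_p\supseteq R_q .$$
The others follow from (R2) and our supposition. So all these sets are equal.

If $R_q\supseteq R_p$, the same argument applies to $\rho'$ and its set $Y$ of recurring pieces. One of the two inclusions holds, and each forces equality, so both arguments apply. Thus $R:=R_p=R_q$ satisfies $z^{-1}R=R$ for all $z\in(X\cup Y)^*$.

Call a word $z\in(X\cup Y)^*$ *good* if it is nonempty and $z^\omega\in R$. For nonempty $z$, this depends only on which pairs of states of a Büchi automaton for $R$ are joined by a $z$-path, and which by a $z$-path containing a mark. So goodness is well defined on a finite quotient $M$ of $(X\cup Y)^*$.

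The hypotheses of Lemma 6 hold. Condition (i) follows from $(st)^\omega=s(ts)^\omega$, $s^{-1}R=R$ and $(s^n)^\omega=s^\omega$. Condition (ii) is (P3). Condition (iii) is witnessed by rotations of the words $b$ above.

Choose $c\in(XY)^+$ using every piece of $X$ and of $Y$. Some piece in $Y$ contains a mark, because $\rho'$ is accepting and $f$ is unmarked. So every word of $(XY)^*c$ is nonempty and labels a cycle of $A$ at $q$ that contains a mark. By (R1), all these words are good. This contradicts Lemma 6. ∎

## 6. Supplement: determinisation

Unrolling the induction of Lemma 4 gives a variant of Idir's record construction, with the same bound. We do not reprove his lower bound or his translation from $\varepsilon$-complete parity automata. A parity automaton accepts when the least priority seen infinitely often is even.

**Theorem 7** ([5]). *An ordered Büchi automaton $A$ with $n$ states has an equivalent deterministic parity automaton with at most $1+\sum_{i=0}^{n-1}i!$ states.*

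*Proof.* The states are the lists $(r_1,\dots,r_k)$, $0\le k\le n$, that enumerate a downward closed set starting with its maximum. Their number is as stated. The initial list is $I$ in decreasing order.

On reading $a$, let $D$ be the set of $a$-successors of the listed states. For $j=1,2,\dots$ do the following.

- If $r_j$ does not exist, or has no $a$-successor in $D\setminus\{r'_1,\dots,r'_{j-1}\}$, stop with priority $2j-1$.
- Otherwise let $r'_j$ be the greatest such successor. If $r_j\xrightarrow{a}r'_j$ is marked, stop with priority $2j$.

Complete the new list $(r'_1,r'_2,\dots)$ with the rest of $D$ in decreasing order. The list always enumerates the states reachable on the word read so far.

On an infinite input, let $j$ be the least index at which the procedure stops infinitely often. Eventually the entries $r_1,\dots,r_{j-1}$ follow paths without marks. The parity automaton accepts exactly when priority $2j-1$ occurs finitely often. In that case $r_j$ eventually follows an accepting path through reachable states, so $A$ accepts.

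Conversely, by Lemma 3, an accepting run of $A$ eventually avoids $r_1,\dots,r_{j-1}$. After any later step of priority $2j-1$, the entry $r_j$ is the greatest remaining reachable state, so it is at least the state of the run. By (O) this inequality persists, and priority $2j-1$ never occurs again. ∎

## References

[1] A. Casares and P. Ohlmann. Positional ω-regular languages. *TheoretiCS* 5, article 5, 2026. Preliminary version in LICS 2024. arXiv:2401.15384.

[2] A. Casares and P. Ohlmann. The memory of ω-regular and BC($\Sigma^0_2$) objectives. *ICALP 2025*, LIPIcs 334, article 149. arXiv:2502.05840.

[3] T. Colcombet and O. Idir. An algebraic characterisation of Eve-positional languages. Preprint, 2026.

[4] E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS 1991*, 368–377.

[5] O. Idir. Eve-positional languages: putting order into Büchi automata. *MFCS 2026*, LIPIcs 386, article 33. arXiv:2602.09896.

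[6] N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. *LICS 1992*, 382–393.

[7] J. Newman and B. Plummer. Positional properties in temporal logic. *CONCUR 2026*, LIPIcs 391, article 44. arXiv:2604.25628.

[8] P. Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. *TheoretiCS* 2, article 3, 2023.
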